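\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
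\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Rd}{\mathsf{R}}
\newcommand{\Ld}{\mathsf{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title[Decompositions for del Pezzo fibrations]{Semi-orthogonal decompositions for del Pezzo fibrations of degree at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived category of a minimal del Pezzo surface of degree at least five consists of three blocks. We extend this decomposition across the singular fibres of del Pezzo fibrations with regular total space. The components are the derived categories of the base and of two maximal orders. The result holds for Mori fibrations over any Dedekind scheme. In characteristic zero, it also holds over surfaces under a numerical irreducibility condition, and over bases of any dimension if the geometric fibres are integral. The fibres need not be normal, and over curves and surfaces they may be geometrically reducible or non-reduced. In particular, we compute the derived categories of the standard Brauer--Severi surface bundles of Artin and Maeda.
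\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

One would like to describe the derived category of a Mori fibre space in terms of its base and its generic fibre. For conic bundles, this was done by Kuznetsov~\cite{Kuz08}. In relative dimension two, the generic fibre is a del Pezzo surface of Picard rank one. If it is smooth of degree at least five, then its derived category has a semi-orthogonal decomposition into the derived categories of three semisimple algebras. In lower degrees there is no such decomposition~\cite{AB}. This article is about the problem of extending the three components over the degenerate fibres. One reason to do so is the question of Bernardara and Bolognesi whether every rational variety is categorically representable in codimension two (see \cite{BB} and \cite[Question~1]{AB}).

In degrees six and five, the problem has been solved for fibres with du Val singularities, by resolving each possible fibre and computing its derived category. This leaves out many fibrations. Non-normal fibres occur already on smooth complex threefolds~\cite{Fuk}. In degree nine there are no singular du Val fibres at all, and the degenerate fibres of the standard models are reducible or non-reduced~\cite{Art,Mae,KT}.

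We give an argument which needs no list of fibres and which treats all degrees at once. If the total space is regular, then a flat limit of vector bundles is a \emph{perfect} sheaf on the special fibre, however singular that fibre may be. Serre duality is therefore available. If the limit is also semistable, then the required vanishing statements reduce to computations of Euler characteristics.

We isolate what is needed on a single fibre in the notion of a \emph{good} del Pezzo surface (Definition~\ref{d:frame}). Roughly, this is a Gorenstein surface with three rigid, perfect, semistable sheaves which have the numerical invariants of the three blocks. Neither semi-orthogonality nor generation is part of the definition. Our first theorem says that both follow, over any base.

\begin{mtheorem}[see Theorem~\ref{t:family}]
\label{t:A}
Let $\pi\colon X\to S$ be a flat, proper morphism whose geometric fibres are good del Pezzo surfaces of a fixed degree. Then there are canonical vector bundles $\cE_1$ and $\cE_2$ such that $\cO_X\oplus\cE_1\oplus\cE_2$ is a relative tilting bundle. The algebras $\cA_i=\pi_*\sEnd(\cE_i)$ are locally free, and there is a semi-orthogonal decomposition
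\begin{equation}
\label{eq:sod}
\Db(X)=\langle \Db(S),\ \Db(S,\cA_1),\ \Db(S,\cA_2)\rangle .
\end{equation}
\end{mtheorem}

By a \emph{del Pezzo fibration} we mean a flat, proper morphism $\pi\colon X\to S$ of regular integral schemes such that $\omega_{X/S}^{-1}$ is relatively ample and the geometric generic fibre is $\PP^2$, $\PP^1\times\PP^1$, or a smooth del Pezzo surface of degree six or five. The two other del Pezzo surfaces of degree at least five have no minimal forms. We call $\pi$ \emph{numerically irreducible} if prime divisors have irreducible preimages and the components of each fibre are numerically proportional in $X$ (Definition~\ref{d:numirr}). The following is our main result.

\begin{mtheorem}[see Theorem~\ref{t:main}]
\label{t:B}
Let $\pi\colon X\to S$ be a del Pezzo fibration satisfying one of the following conditions.
\begin{enumerate}
\item The scheme $S$ has dimension one and the fibres of $\pi$ are irreducible.
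\item The scheme $S$ is a surface over an algebraically closed field of characteristic zero and $\pi$ is numerically irreducible.
\item The scheme $S$ is a variety of any dimension over such a field and the geometric fibres of $\pi$ are integral.
\end{enumerate}
Then all geometric fibres are good, so the decomposition \eqref{eq:sod} exists. Moreover, $\cA_1$ and $\cA_2$ are maximal orders of global dimension $\dim S$.
\end{mtheorem}

Condition (a) holds for every Mori fibration over a Dedekind scheme. It allows any residue field, mixed characteristic, and fibres which are not geometrically irreducible. The components then depend only on the generic fibre. Here are some consequences.

\begin{mtheorem}
\label{t:C}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be a smooth projective threefold over an algebraically closed field, with a Mori fibration over a curve whose generic fibre is smooth of degree at least five. Then $\Db(X)$ decomposes into the derived categories of three smooth curves (Corollary~\ref{c:threefold}).
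\item Every standard Brauer--Severi surface bundle over a complex surface has a decomposition \eqref{eq:sod} (Corollary~\ref{c:standard}).
\item A numerically irreducible del Pezzo fibration over a complex projective surface which has a rational section is categorically representable in codimension two (Corollary~\ref{c:fourfold}).
\item Whether a del Pezzo fibration with irreducible special fibre over a discrete valuation ring is smooth depends only on its generic fibre (Corollary~\ref{c:reduction}).
\end{enumerate}
\end{mtheorem}

When the base is rational, the varieties in (i) and (iii) are rational, so the question of Bernardara and Bolognesi has a positive answer for them.

\begin{remark}
\label{r:references}
The following cases of \eqref{eq:sod} were known.
\begin{enumerate}
\item The three-block collections on smooth del Pezzo surfaces are due to Karpov and Nogin~\cite{KN}. Auel and Bernardara~\cite{AB} descend them to arbitrary fields.
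\item Bernardara~\cite{Ber} treats smooth Brauer--Severi schemes. Smooth families of twisted flag varieties are treated by Ananyevskiy and Samokhin~\cite{AS}.
\item Kuznetsov~\cite{Kuz08} treats flat families of quadrics.
\item Kuznetsov~\cite{Kuz21} treats sextic du Val fibres in characteristic different from $2$ and $3$. He identifies the components by means of moduli of semistable sheaves, and we use the same Hilbert polynomials. By homological projective duality, he also treats linear sections of $\PP^2\times\PP^2$ and $(\PP^1)^3$, including non-integral ones.
\item Xie~\cite{Xie} treats quintic du Val fibres.
\end{enumerate}
The theorems on du Val fibres do not require a regular total space, so they are not special cases of Theorem~\ref{t:B}.
\end{remark}

\begin{remark}
Several ideas in the proofs come from elsewhere. Proving vanishing by stability and Riemann--Roch goes back to Dr\'ezet and Le Potier~\cite{DL}. The tilted heart in Proposition~\ref{p:full} is of the kind used by Bridgeland~\cite{Bri}. We pass from fibres to families by the conservative descent theorem of Bergh and Schn\"urer~\cite{BS}. Our universal pairs are stable pairs in the sense of Joyce and Song~\cite{JS}. The comparison of the length of a complex with the codimension of its support in Proposition~\ref{p:extend} follows Bridgeland and Maciocia~\cite{BM}.
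\end{remark}

\begin{remark}
Theorem~\ref{t:B} does not cover all Mori fibre spaces of degree at least five. It says nothing about singular total spaces, non-flat fibrations, or non-integral fibres over bases of dimension at least three. A flat Mori fibration over a surface can fail to be numerically irreducible at finitely many fibres. Some condition there is to be expected: for certain non-integral sextic surfaces, the schemes describing the components cease to be flat over the base~\cite[Introduction]{Kuz21}.
\end{remark}

\subsection{Outline}
Section~\ref{sec:preliminaries} collects the facts we quote and the numerical properties of the three blocks. In Section~\ref{sec:frames}, we describe the derived category of a single good surface. In Section~\ref{sec:descent}, we pass to families and prove Theorem~\ref{t:A}. Regularity of the total space is first used in Section~\ref{sec:regular}, where we prove Theorem~\ref{t:B}. Theorem~\ref{t:C} is proved in Section~\ref{sec:applications}.

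\section{Preliminaries}
\label{sec:preliminaries}

Schemes are separated, noetherian and of finite dimension. We write $\Dqc$ for the unbounded quasi-coherent derived category and $\Db$ for the bounded coherent one. Modules over non-commutative algebras are right modules. Throughout, we fix a degree $\delta\in\{5,6,8,9\}$ and put
\[
p_0(t)=1+\delta\, t(t+1)/2 .
\]

\subsection{Del Pezzo surfaces and families}

\begin{definition}
A \emph{del Pezzo surface} over a field is a projective Gorenstein scheme $Y$ of pure dimension two such that $\omega_Y^{-1}$ is ample and $\chi(\omega_Y^{-t})=p_0(t)$. It may be reducible or non-reduced. A \emph{del Pezzo family} is a flat, proper morphism whose fibres are del Pezzo surfaces.
\end{definition}

A del Pezzo fibration, as defined in the introduction, is a del Pezzo family whose fibres are local complete intersections. We write $G(m)=G\otimes\omega^{-m}$ for the twist by the relative anticanonical bundle. The Hilbert polynomial of $G\in\Db(Y)$ has the form
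\[
P_G(t)=\chi(G(t))=r(G)\,\delta\, t(t+1)/2+d(G)\,\delta t+\chi(G)
\]
with rational numbers $r(G)$ and $d(G)$. The \emph{slope} of a sheaf of dimension two is $\mu=d/r$. Twisting by $\cO(1)$ raises it by one. For $E$ perfect and $G\in\Db(Y)$, Serre duality reads
\begin{equation}
\label{eq:serre}
\Ext^n(E,G)^*\cong\Ext^{2-n}(G,E(-1)).
\end{equation}

\subsection{Semistable sheaves}
Semistability always means Gieseker semistability of pure two-dimensional sheaves with respect to $\cO(1)$. We refer to \cite[Chapters~1 and~2]{HL}. It is open in flat families and invariant under field extension. There are no non-zero maps from a semistable sheaf to one of smaller slope. The semistable sheaves with a fixed reduced Hilbert polynomial, together with zero, are closed under kernels, cokernels and extensions, and form a category of finite length. We need two further results.

\begin{theorem}[Langton]
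\label{t:langton}
Let $X$ be projective over a discrete valuation ring. Every semistable sheaf on the generic fibre extends to a flat coherent sheaf on $X$ with semistable special fibre.
\end{theorem}

See \cite{Lan} and \cite[Theorem~2.B.1]{HL}. The proof in the latter reference makes no use of a ground field.

\begin{theorem}[{\cite[Section~1]{Sim}, \cite[Section~4.3]{HL}}]
\label{t:simpson}
Let $\pi\colon X\to S$ be a del Pezzo fibration over a variety over an algebraically closed field of characteristic zero. Fix a polynomial $P$ and integers $l\gg n\gg0$. Let $Q$ be the $S$-scheme of semistable sheaves $G$ on the fibres with $P_G=P$, equipped with a basis of $\HH^0(G(n))$ up to scalar. Its good quotient $Q\to M$ is an affine morphism to a projective $S$-scheme. There is a relatively ample line bundle on $M$ whose pull-back along the classifying map of any family $\cF$ is a positive power of
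\begin{equation}
\label{eq:lambda}
\det(\pi_*\cF(l))^{P(n)}\otimes\det(\pi_*\cF(n))^{-P(l)} .
\end{equation}
\end{theorem}

\subsection{The three blocks}
\label{sec:blocks}
Consider the smooth surface of degree $\delta$ over a separably closed field, where for $\delta=8$ we take $\PP^1\times\PP^1$. Let $h_1,h_2$ be the rulings in that case. Otherwise, write the surface as a blow-up of $\PP^2$, with line class $h$, exceptional curves $e_a$ and $e=\sum e_a$. Put $B_0=\cO$, and define $B_1$ and $B_2$ by the following table, in which $\mu_i=\mu(B_i)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\delta & B_1 & B_2 & \mu_1 & \mu_2\\ \hline
9 & \cO(h) & \cO(2h) & 1/3 & 2/3\\
8 & \cO(h_1)\oplus\cO(h_2) & \cO(h_1+h_2) & 1/4 & 1/2\\
6 & \bigoplus_a\cO(h-e_a) & \cO(h)\oplus\cO(2h-e) & 1/3 & 1/2\\
5 & F & \cO(h)\oplus\bigoplus_a\cO(2h-e+e_a) & 1/2 & 3/5
\end{array}
\]
Here $F$ is the exceptional bundle of rank two with $\det F=\omega^{-1}$ and $\chi(F)=5$. The summands of $B_0,B_1,B_2$ form an exceptional collection, the summands of each $B_i$ are mutually orthogonal, and each $B_i$ is invariant under the Galois action defined by any form of the surface~\cite{KN,AB}.

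All summands of $B_i$ have the same Hilbert polynomial and are stable. For $F$, this holds because its restriction to a smooth anticanonical curve is simple, hence stable. So $B_i$ is semistable. The table shows that $c_1(B_i)$ is a rational multiple of the canonical class.

We say that a vector bundle on a form of the surface has \emph{type $i$} if it is geometrically a non-zero direct sum of copies of $B_i$. Such bundles exist: push $B_i$ forward from a finite separable extension over which it is defined.

Extend the notation to all integers by $B_{i+3}=B_i(1)$, and put $p_i=P_{B_i}$. The slopes $\mu_i$ increase strictly, and $\mu_{i+3}=\mu_i+1$. On the space of rational polynomials of degree at most two, define a bilinear form by
\[
\langle p_0(t-a),Q\rangle=Q(a),\qquad a=0,1,2 .
\]
Both sides are polynomials of degree at most two in $a$, so the formula holds for all~$a$. Hence the form is invariant under $t\mapsto t+1$.

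\begin{definition}
A perfect complex $E$ on a del Pezzo surface $Y$ is \emph{balanced} if $\chi(E,G)=\langle P_E,P_G\rangle$ for every coherent sheaf $G$ on $Y$.
\end{definition}

The sheaf $\cO_Y$ is balanced, and twists of balanced complexes are balanced. Since $c_1(B_i)$ is proportional to the canonical class, $B_i$ is numerically a rational combination of the $\cO(a)$. So it is balanced, and $\langle p_j,p_i\rangle=\chi(B_j,B_i)$. Using \eqref{eq:serre}, we get
\begin{equation}
\label{eq:gram}
\langle p_{i+1},p_i\rangle=\langle p_{i+2},p_i\rangle=0,
\qquad
\langle p_i,p_i\rangle=\langle p_{i+3},p_i\rangle>0 .
\end{equation}
Thus any three consecutive $p_i$ form a basis with invertible Gram matrix. In particular,
\begin{equation}
\label{eq:line}
\langle p_{i+1},Q\rangle=\langle p_{i+2},Q\rangle=0
\quad\Longrightarrow\quad Q\in\QQ p_i .
\end{equation}

\subsection{Semi-orthogonal decompositions}
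A semi-orthogonal sequence of right admissible subcategories is a decomposition if and only if its right orthogonal is zero. The following theorem lets us check this after applying a conservative functor, that is, one which kills no non-zero object.

\begin{theorem}[{\cite[Section~5.5]{BS}}]
\label{t:conservative}
Let $F\colon\cT\to\cT'$ be a conservative triangulated functor. Let $\Phi_i$ and $\Phi_i'$, for $0\le i\le n$, be fully faithful triangulated functors into $\cT$ and $\cT'$, with right adjoints $\Psi_i$ and $\Psi_i'$. Suppose that there are isomorphisms $F\Phi_i\Psi_i\cong\Phi_i'\Psi_i'F$ compatible with the counits. If the images of the $\Phi_i'$ form a semi-orthogonal decomposition of $\cT'$, then the images of the $\Phi_i$ form one of $\cT$.
\end{theorem}

\section{Frames on a del Pezzo surface}
\label{sec:frames}

In this section, $Y$ is a del Pezzo surface over a field. We write $\cC_i=\cC_i(Y)$ for the abelian category of semistable sheaves whose Hilbert polynomial is a multiple of~$p_i$. Note that $\cC_{i+3}=\cC_i(1)$.

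\begin{definition}
\label{d:frame}
A \emph{frame} on $Y$ is a triple of non-zero, perfect, balanced sheaves $E_i\in\cC_i$, for $i=0,1,2$, such that $\Ext^1(E_i,E_i)=0$. We put $E_{i+3}=E_i(1)$. The surface $Y$ is \emph{good} if it has a frame and $\cO_Y$ is semistable.
\end{definition}

\begin{lemma}
\label{l:field}
A frame remains a frame after any extension of the ground field.
\end{lemma}

\begin{proof}
Only balancedness needs an argument. A sheaf $G$ defined over an extension of $k$ comes from a flat family over an integral $k$-scheme of finite type. Both $\chi(E_i,G)$ and $P_G$ are constant in this family, so we may assume that $G$ is defined over a finite extension $k'$. Pushing $G$ forward to $Y$ multiplies both quantities by $[k':k]$.
\end{proof}

\subsection{The categories of semistable sheaves}

\begin{lemma}
\label{l:vanishing}
Let $E\in\cC_j$ be non-zero, perfect and balanced, and let $G\in\cC_i$.
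\begin{enumerate}
\item\label{e:van2} If $i\ge j-2$, then $\Ext^n(E,G)=0$ for $n\ge2$.
\item\label{e:vanall} If $i=j-1$ or $i=j-2$, then $\RHom(E,G)=0$.
\item\label{e:simples} Every simple object of $\cC_j$ is both a quotient and a subobject of $E$. In particular, $\cC_j$ has finitely many simple objects.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{e:van2} follows from \eqref{eq:serre}, since $\mu_i>\mu_j-1$. In \ref{e:vanall}, we also have $\Hom(E,G)=0$ because $\mu_i<\mu_j$, and $\chi(E,G)=0$ by \eqref{eq:gram}. So $\Ext^1(E,G)$ vanishes too.

Let $G\in\cC_j$ be simple. By \eqref{eq:gram}, both $\chi(E,G)$ and $\chi(E,G(-1))$ are positive. The first inequality and \ref{e:van2} give $\Hom(E,G)\ne0$. Since $\Hom(E,G(-1))=0$, the second gives $\Ext^2(E,G(-1))\neq0$, and this space is dual to $\Hom(G,E)$.
\end{proof}

For the rest of this section, we assume that $Y$ has a frame $(E_0,E_1,E_2)$. Let $\cD_j\subset\Db(Y)$ be the subcategory of complexes with cohomology sheaves in $\cC_j$.

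\begin{proposition}
\label{p:block}
Put $\Lambda_j=\End(E_j)$.
\begin{enumerate}
\item\label{e:proj} The sheaf $E_j$ is a projective generator and an injective cogenerator of $\cC_j$. In particular, $\Lambda_j$ is self-injective.
\item\label{e:equiv} The functor $-\otimes_{\Lambda_j}E_j$ is exact. It identifies $\Db(\Lambda_j)$ with $\cD_j$, and $\cD_j$ is right admissible in $\Db(Y)$.
\item\label{e:perfect} An object of $\cC_j$ is perfect if and only if it is projective in $\cC_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $\Ext^1(E_j,-)$ is right exact on $\cC_j$ by Lemma~\ref{l:vanishing}\ref{e:van2}. It vanishes on $E_j$, hence on all simple objects by Lemma~\ref{l:vanishing}\ref{e:simples}, hence on $\cC_j$. Similarly, $\Ext^2(G,E_j)=\Hom(E_j,G(-1))^*=0$ for $G\in\cC_j$. So $\Ext^1(-,E_j)$ vanishes on subobjects of $E_j$, and therefore on $\cC_j$. This proves \ref{e:proj}.

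It follows that $\Hom(E_j,-)$ is an equivalence from $\cC_j$ to the category of finite $\Lambda_j$-modules. Its inverse $-\otimes_{\Lambda_j}E_j$ is therefore exact. The induced functor $\Db(\Lambda_j)\to\Db(Y)$ has the right adjoint $\RHom(E_j,-)$, because $E_j$ is perfect. The unit is an isomorphism on modules, hence on bounded complexes. This proves \ref{e:equiv}.

Projective objects are summands of powers of $E_j$, so they are perfect. By \ref{e:equiv}, a perfect object corresponds to a module of finite projective dimension. Over a self-injective algebra, such a module is projective.
\end{proof}

\subsection{Fullness}

\begin{proposition}
\label{p:full}
For every $j$, we have $\Db(Y)=\langle\cD_j,\cD_{j+1},\cD_{j+2}\rangle$.
\end{proposition}

\begin{proof}
The sequence is semi-orthogonal by Lemma~\ref{l:vanishing}\ref{e:vanall}. Let $G\in\Db(Y)$ satisfy $\RHom(E_i,G)=0$ for $j\le i\le j+2$. We must show that $G=0$.

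Let $\mathsf T$ be the class of coherent sheaves whose two-dimensional Harder--Narasimhan factors have slope at least $\mu_j$. Let $\mathsf F$ consist of zero and the pure two-dimensional sheaves whose factors have slope less than $\mu_j$. This is a torsion pair. Let $\mathsf H\subset\Db(Y)$ be the tilted heart~\cite{HRS}. Its objects are the extensions of a sheaf $T\in\mathsf T$ by $F[1]$, with $F\in\mathsf F$.

For $j\le i\le j+2$ we have $E_i\in\mathsf T$ and $E_i(-1)\in\mathsf F$. Hence $\Hom(E_i,F)=0$, and $\Ext^2(E_i,T)=0$ by \eqref{eq:serre}. So $\RHom(E_i,A)$ is concentrated in degrees $0$ and $1$ for each $A\in\mathsf H$. The spectral sequence
\[
\Hom(E_i,\cH^b_{\mathsf H}(G)[a])\Longrightarrow\Hom(E_i,G[a+b])
\]
therefore degenerates, and we may assume that $G$ lies in $\mathsf H$.

Since the $E_i$ are balanced, we have $\langle p_i,P_G\rangle=0$ for three consecutive values of~$i$. Hence $P_G=0$, that is, $P_T=P_F$. The function $d-\mu_jr$ is non-negative on $\mathsf T$ and negative on non-zero objects of $\mathsf F$. So $F=0$. Then $P_T=0$, which gives $T=0$.
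\end{proof}

\subsection{Tilting}

\begin{lemma}
\label{l:resolution}
Every $G\in\cC_j$ has a resolution $0\to G_3\to G_2\to G_1\to G\to0$ with $G_a\in\cC_{j-a}$.
\end{lemma}

\begin{proof}
Proposition~\ref{p:full} gives triangles $K\to G_1\to G$ and $G_3\to G_2\to K$, with $G_a\in\cD_{j-a}$ and $G_1=\RHom(E_{j-1},G)\otimes_{\Lambda_{j-1}}E_{j-1}$. We show that all these objects are sheaves. By Lemma~\ref{l:vanishing}\ref{e:van2}, the complex $G_1$ is concentrated in degrees $0$ and $1$, and then so is $K$.

The functor $\RHom(E_j,-)$ kills $G_1$ and $G_2$. So $\RHom(E_j,G_3[2])\cong\RHom(E_j,G)$, which is concentrated in degree zero. On $\cC_{j-3}$, the functor $\RHom(E_j,-[2])$ equals $\Hom(-,E_{j-3})^*$ by \eqref{eq:serre}, and this functor is exact and faithful by Proposition~\ref{p:block}\ref{e:proj}. Hence $G_3$ is a sheaf.

It follows that $G_2$ is concentrated in degrees $0$ and $1$, and that $\cH^1(K)\cong\cH^1(G_2)$ lies in $\cC_{j-2}$. On the other hand, there is an exact sequence
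\[
G\to\cH^1(K)\to\cH^1(G_1)\to0 .
\]
Its outer terms have no non-zero maps to objects of $\cC_{j-2}$, by comparison of slopes. So $\cH^1(K)$ has none either, and it must vanish. Then $\cH^1(G_1)$ and $\cH^1(G_2)$ vanish as well.
\end{proof}

\begin{theorem}
\label{t:surface}
Let $U_i$ be a projective object of $\cC_i$ for each $i$.
\begin{enumerate}
\item\label{e:higher} We have $\Ext^n(U_i,G)=0$ for $n>0$ and $G\in\cC_j$ with $j\ge i-2$.
\item\label{e:bundle} The sheaf $U_i$ is locally free.
\item\label{e:tilting} If each $U_i$ generates $\cC_i$, then $U_i\oplus U_{i+1}\oplus U_{i+2}$ is a tilting bundle. That is, it has no higher self-extensions and generates $\Dqc(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A projective object is a summand of a power of $E_i$, and a projective generator has the same indecomposable summands as $E_i$. So we may assume that $U_i=E_i$.

Part \ref{e:higher} is known for $j=i-2,i-1,i$. It follows for larger $j$ by induction, using Lemma~\ref{l:resolution}. Taking $G=E_i(m)$ with $m\gg0$, we get $\sExt^n(E_i,E_i)=0$ for $n>0$. A finite module $N$ of finite projective dimension $n$ over a local ring has $\Ext^n(N,N)\neq0$. This proves \ref{e:bundle}.

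By Proposition~\ref{p:full}, the localizing subcategory generated by $E_i$, $E_{i+1}$ and $E_{i+2}$ contains all the sheaves $\cO_Y(m)$. So it equals $\Dqc(Y)$, and \ref{e:tilting} follows.
\end{proof}

\subsection{Universal pairs}
\label{sec:pairs}
Suppose that $Y$ is good. Fix $i\in\{0,1,2\}$ and $m\ge0$. The sheaf $\cO_Y$ is a projective generator of $\cC_0$, by Proposition~\ref{p:block}\ref{e:perfect} and Lemma~\ref{l:vanishing}\ref{e:simples}. So $G(m)$ has no higher cohomology for $G\in\cC_i$. Since $p_i(m)>0$, the functor $G\mapsto\HH^0(G(m))$ is exact and faithful on $\cC_i$. It is therefore represented by a projective generator $U$ with a section $\sigma\in\HH^0(U(m))$. We call $(U,\sigma)$ the \emph{universal pair} for $(i,m)$.

A pair $(U,\sigma)$ is universal if and only if $U$ is a projective generator and the map $\End(U)\to\HH^0(U(m))$ given by $\sigma$ is bijective. In particular, universal pairs are preserved by field extension.

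\begin{example}
\label{ex:smooth}
The generic fibre of a del Pezzo fibration is good, since any bundles of types $0$, $1$ and $2$ form a frame. Over the algebraic closure, $\cC_i$ is semisimple, and its simple objects are the summands of $B_i$. These have equal Hilbert polynomials, so they occur in $U$ with equal multiplicities. Thus $U$ has type $i$.
\end{example}

\section{Descent from the fibres}
\label{sec:descent}

Given a del Pezzo family $X\to S$ and an $S$-scheme $T$, an \emph{$i$-family over $T$} is a $T$-flat coherent sheaf on $X_T$ whose fibres lie in $\cC_i$. In this section, we work in the following situation.

\begin{setting}
\label{set:good}
The morphism $\pi\colon X\to S$ is a del Pezzo family all of whose geometric fibres are good.
\end{setting}

\begin{proposition}
\label{p:universal}
Fix $i\in\{0,1,2\}$ and $m\ge0$. There is an $i$-family $\cU$ over $S$ with a section $\sigma$ of $\cU(m)$ which restricts to the universal pair on each geometric fibre. For every $i$-family $\cG$ over an $S$-scheme $T$, the map
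\begin{equation}
\label{eq:universal}
\Hom(\cU_T,\cG)\to\HH^0(X_T,\cG(m))
\end{equation}
given by $\sigma$ is bijective.
\end{proposition}

\begin{proof}
The first assertion implies the second. Indeed, the higher cohomology of $\sHom(\cU_T,\cG)$ and of $\cG(m)$ vanishes on the fibres. So their direct images are vector bundles which commute with base change, and the map between them is bijective on fibres. In particular, $(\cU,\sigma)$ is unique up to unique isomorphism. By faithfully flat descent, it suffices to construct it locally on $S$ in the smooth topology.

Fix a geometric point $s$, and let $(U_j,\sigma_j)$, for $j=0,1,2$, be the universal pairs on $X_s$. We have $\Ext^2(U_j,U_j)=0$, and $U_j(m)$ has no higher cohomology. So the stack of vector bundles with a section of the $m$-th twist is smooth over $S$ at $(U_j,\sigma_j)$. After replacing $S$ by an affine smooth neighbourhood of $s$, the three pairs extend to pairs $(\cU_j,\sigma_j)$ on $X$. After shrinking $S$, each $\cU_j$ is a $j$-family. Its geometric fibres are then projective by Proposition~\ref{p:block}\ref{e:perfect}. After shrinking again, the map of vector bundles $\pi_*\sEnd(\cU_j)\to\pi_*\cU_j(m)$ is bijective.

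It remains to see that the fibres of $\cU_i$ near $s$ are generators. Put $\cU_{j+3}=\cU_j(1)$, $\cE=\cU_i\oplus\cU_{i+1}\oplus\cU_{i+2}$ and $A=\End(\cE)$. Choose a generator $\cL$ of $\Dqc(X)$ which is a finite sum of sheaves $\cO(a)$ with $a\ge2$. By Theorem~\ref{t:surface}\ref{e:higher}, both $A$ and $N=\RHom(\cE,\cL)$ are flat modules over $\cO(S)$ which commute with base change. Since $\cE_s$ is tilting, $N$ has finite projective dimension over $A$ on the fibre at $s$, and hence near $s$. There, the cone of $N\otimes^{\Ld}_A\cE\to\cL$ is perfect. It vanishes on $X_s$, so it vanishes over a neighbourhood of $s$. Thus $\cE$ generates the derived categories of the nearby geometric fibres.

On such a fibre, an object of $\cC_i$ with no non-zero map from $\cU_i$ is right orthogonal to $\cE$, by Lemma~\ref{l:vanishing}\ref{e:vanall} and Theorem~\ref{t:surface}\ref{e:higher}. So it is zero, as required.
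\end{proof}

Let $\cE_0=\cO_X$, and let $\cE_1$ and $\cE_2$ be the sheaves given by Proposition~\ref{p:universal} for $m=0$. They are vector bundles by Theorem~\ref{t:surface}\ref{e:bundle}, and their formation commutes with base change. Put $\cA_i=\pi_*\sEnd(\cE_i)$, and consider the adjoint functors
\[
\Phi_i=\pi^{-1}(-)\otimes^{\Ld}_{\pi^{-1}\cA_i}\cE_i,
\qquad
\Psi_i=\Rd\pi_*\sHom(\cE_i,-)
\]
between $\Dqc(S,\cA_i)$ and $\Dqc(X)$.

\begin{theorem}
\label{t:family}
In Setting~\ref{set:good}, the algebras $\cA_i$ are locally free with self-injective fibres, and $\cA_0=\cO_S$. The bundle $\cE_0\oplus\cE_1\oplus\cE_2$ is tilting over every affine open subset of $S$. The functors $\Phi_i$ are fully faithful and give semi-orthogonal decompositions
\begin{align*}
\Dqc(X)&=\langle\Dqc(S),\ \Dqc(S,\cA_1),\ \Dqc(S,\cA_2)\rangle,\\
\Db(X)&=\langle\Db(S),\ \Db(S,\cA_1),\ \Db(S,\cA_2)\rangle .
\end{align*}
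\end{theorem}

\begin{proof}
By the results of Section~\ref{sec:frames} and base change, $\Rd\pi_*\sHom(\cE_j,\cE_i)$ is a vector bundle in degree zero, which vanishes for $j>i$. The geometric fibres of $\cA_i$ are Morita equivalent to the algebras $\Lambda_i$ of Proposition~\ref{p:block}, and $\cA_0$ has rank $p_0(0)=1$. The projection formula gives $\Psi_i\Phi_i\cong\mathrm{id}$, so $\Phi_i$ is fully faithful.

Let $F\colon\Dqc(X)\to\prod_{s\in S}\Dqc(X_{\bar s})$ be the derived restriction to the geometric fibres. A complex over a noetherian ring vanishes if its derived tensor product with each residue field does \cite[Lemma~2.12]{Nee}. So $F$ is conservative. Since $X$ and $\cA_i$ are flat over $S$, the functors $\Phi_i$ and $\Psi_i$ and the counit between them commute with derived base change. On each geometric fibre, the three images form a semi-orthogonal decomposition by Theorem~\ref{t:surface}\ref{e:tilting}. Theorem~\ref{t:conservative} now gives the decomposition of $\Dqc(X)$. Applied over affine open subsets of $S$, it also gives the tilting property.

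The functor $\Psi_i$ preserves bounded coherent complexes. For the second decomposition, it suffices to show that $\Phi_i$ does too. We show that $\cE_i$ is flat over $\cA_i$. Let $x\in X$ lie over $s\in S$. Let $A$ be the stalk of $\cA_i$ at $s$, and let $N$ be a finite $A$-module. For $n>0$, the group $\Tor^A_n(N,\cE_{i,x})$ is a finite $\cO_{X,x}$-module. It vanishes when $N$ has finite length, by exactness of the tensor product on the fibre. In general, we may divide $N$ by its largest submodule of finite length and choose a non-zero-divisor $a\in\mathfrak m_s$ on $N$. By induction on the dimension of the support, the group vanishes for $N/aN$. So $a$ acts surjectively on $\Tor^A_n(N,\cE_{i,x})$, and Nakayama's lemma completes the proof.
\end{proof}

\section{Fibrations with regular total space}
\label{sec:regular}

We now construct frames on the fibres of a del Pezzo fibration $\pi\colon X\to S$. Let $\eta$ be the generic point of $S$. Since $X$ is regular, the derived restriction $\cE_s$ of any $\cE\in\Db(X)$ to a fibre $X_s$ is perfect.

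\subsection{Numerical irreducibility}

\begin{definition}
\label{d:numirr}
A del Pezzo fibration is \emph{numerically irreducible} if the following conditions hold.
\begin{enumerate}
\item\label{e:div} The preimage of each prime divisor of $S$ is irreducible.
\item\label{e:comp} For each $s\in S$ and each vector bundle $V$ on $X$, the ratio
\[
\deg(\ch_2(V)\cap[Z])\big/\deg(c_1(\omega_{X/S})^2\cap[Z])
\]
is the same for all irreducible components $Z$ of $X_s$.
\end{enumerate}
\end{definition}

Both conditions hold if all fibres are irreducible. Condition \ref{e:div} holds if $\pi$ has relative Picard rank one. Over a field, condition \ref{e:comp} holds at $s$ if the components of $X_s$ are algebraically equivalent in $X$. The conditions persist when $S$ is replaced by an open subset or a local scheme, because restriction is surjective on $K_0$.

\begin{lemma}
\label{l:balanced}
Let $\pi$ be numerically irreducible. Let $\cE\in\Db(X)$, and suppose that $c_1(\cE_\eta)$ is a rational multiple of the canonical class. Then $\cE_s$ is balanced for every $s\in S$.
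\end{lemma}

\begin{proof}
Subtract from $[\cE]$ a rational combination of $[\cO]$, $[\cO(-1)]$ and $[\cO(-2)]$ to obtain a class $\xi\in K_0(X)_\QQ$ whose Hilbert polynomial on the fibres is zero. We must show that $\chi(\xi_s,G)=0$ for all coherent sheaves $G$ on $X_s$.

The class $\xi$ has rank zero. The class $c_1(\xi_\eta)$ is proportional to the canonical class and has degree zero, so it vanishes. Thus $c_1(\xi)$ is represented by a vertical $\QQ$-divisor. By flatness and condition \ref{e:div}, this divisor is pulled back from $S$, so $c_1(\xi_s)=0$. The Riemann--Roch theorem for singular schemes \cite[Theorem~18.3]{Ful} gives
\[
\chi(\xi_s,G)=\deg(\ch_2(\xi)\cap[G]),
\]
where $[G]$ is the two-dimensional cycle of $G$. By condition \ref{e:comp}, this equals $c\cdot r(G)$ for a constant $c$. Taking $G=\cO_{X_s}$ and using \eqref{eq:serre}, we find $c=\chi(\xi_s(-1))=0$.
\end{proof}

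So if $\cU$ is an $i$-family whose generic fibre has type $i$, then all its fibres are perfect and balanced. We obtain rigidity from a universal property.

\begin{lemma}
\label{l:rigid}
Let $\pi$ be numerically irreducible, and let $S$ be local with closed point $s$. Let $\cU$ be an $i$-family over $S$ whose generic fibre has type $i$, and let $\sigma$ be a section of $\cU(m)$. Suppose that $\HH^1(X,\cU(m))=0$, and that \eqref{eq:universal} is bijective for every $i$-family $\cG$ over $S$. Then $\Ext^1_{X_s}(\cU_s,\cU_s)=0$.
\end{lemma}

\begin{proof}
Let $0\to\cU\to\cG\to\cU\to0$ be an extension. Then $\cG$ is an $i$-family, and $\sigma$ lifts to a section of $\cG(m)$. The corresponding map $\cU\to\cG$ splits the extension. So $\Ext^1_X(\cU,\cU)=0$. The derived fibre of $\RHom_X(\cU,\cU)$ at $s$ is $\RHom_{X_s}(\cU_s,\cU_s)$, which vanishes above degree one by Lemma~\ref{l:vanishing}\ref{e:van2}. Hence $\Ext^1$ commutes with restriction to the fibre.
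\end{proof}

\subsection{Bases of dimension one}

\begin{proposition}
\label{p:dvr}
Let $X$ be a del Pezzo fibration over a discrete valuation ring $R$. If the special fibre $Y$ is irreducible, then it is good.
\end{proposition}

\begin{proof}
Completing $R$ changes neither $Y$ nor the completed local rings of $X$ along $Y$. So we may assume that $R$ is complete. Let $\varpi$ be a uniformizer.

Write $Y=nZ$ with $Z$ a prime divisor. The sheaf $\cO_Y$ is an iterated extension of the line bundles $\cO_Z(-aZ)$. These are stable, and they have equal Hilbert polynomials because $\cO_X(Z)$ is torsion. So $\cO_Y$ is semistable.

Fix $i\in\{0,1,2\}$. Let $\widetilde\cC$ be the category of coherent sheaves on $X$ which are iterated extensions of objects of $\cC_i(Y)$. It is closed under kernels and cokernels, and it has finite length. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\cG$ be an $i$-family over $R$, and let $\cG'\subset\cG$ be a coherent subsheaf containing $\varpi^a\cG$. Then $\cG'$ is an $i$-family if and only if $\cG/\cG'\in\widetilde\cC$.
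\end{itemize}
Indeed, $\cG/\cG'$ is the cokernel of $\cG'/\varpi^a\cG'\to\cG/\varpi^a\cG$. Conversely, $\cG'/\varpi\cG'$ is the cokernel of $\varpi$ acting on the kernel of $\cG/\varpi^{a+1}\cG\to\cG/\cG'$.

By Theorem~\ref{t:langton} and Lemma~\ref{l:balanced}, the category $\cC_i(Y)$ contains a non-zero, perfect, balanced sheaf. So it has finitely many simple objects. Choose $m\ge0$ such that $G(m)$ has no higher cohomology for all $G\in\cC_i(Y)$. Then $\HH^1(X,\cG(m))=0$ for every $i$-family $\cG$. Let $(U,\sigma)$ be the universal pair for $(i,m)$ on the generic fibre. By a \emph{lattice} we mean an $i$-family $\cG\subset U$ with generic fibre $U$ such that $\sigma\in\HH^0(X,\cG(m))$. Lattices exist by Theorem~\ref{t:langton}, after multiplying by a power of $\varpi^{-1}$.

We claim that every descending chain $\cG_1\supset\cG_2\supset\cdots$ of lattices is stationary. For fixed $a$, the sheaves $\cG_1/(\cG_n+\varpi^a\cG_1)$ are quotients of $\cG_1/\varpi^a\cG_1$ in $\widetilde\cC$. So for large $n$ they equal a fixed quotient $Q_a$. By Grothendieck's existence theorem, there is a coherent quotient $Q$ of $\cG_1$ with $Q/\varpi^aQ=Q_a$ for all $a$. The image of $\sigma$ in $Q(m)$ is zero. For large $a$, the sheaf $\varpi^aQ$ is flat, and its special fibre $\ker(Q_{a+1}\to Q_a)$ lies in $\cC_i(Y)$. Hence $Q_\eta$ lies in $\cC_i(X_\eta)$. The surjection $U\to Q_\eta$ kills $\sigma$, so it is zero by universality. Thus $\varpi^aQ=0$ for some $a$. This means that $\varpi^a\cG_1\subset\cG_n+\varpi^{a+1}\cG_1$ for all $n$, and hence that $\varpi^a\cG_1\subset\cG_n$ for all $n$. So $\cG_1/\cG_n=Q_a$ for large $n$, which proves the claim.

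Let $\cU$ be a minimal lattice. Let $\cG$ be an $i$-family and $\tau$ a section of $\cG(m)$. There is a unique map $f\colon U\to\cG_\eta$ with $f(\sigma)=\tau$, and $f(\cU)\subset\varpi^{-a}\cG$ for some $a$. The image of $\cU\to\varpi^{-a}\cG/\cG$ lies in $\widetilde\cC$. By $(*)$, the kernel of this map is a lattice, so it equals $\cU$. Hence $f(\cU)\subset\cG$, and \eqref{eq:universal} is bijective.

By Example~\ref{ex:smooth} and Lemmas~\ref{l:balanced} and~\ref{l:rigid}, the sheaves $\cU|_Y$ for $i=0,1,2$ form a frame.
\end{proof}

\subsection{Bases of dimension two}

\begin{setting}
\label{set:surface}
The scheme $S$ is a smooth surface over an algebraically closed field of characteristic zero, and $\pi\colon X\to S$ is a numerically irreducible del Pezzo fibration.
\end{setting}

The new difficulty is that the semistable limit of a bundle at a point of $S$ could depend on the curve along which we approach that point. We show that it does not, in the sense that the map to the moduli space has no indeterminacy. By the following lemma, this is enough to extend families.

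\begin{lemma}
\label{l:hartogs}
Let $W$ be a regular two-dimensional $S$-scheme, and let $W^\circ$ be the complement of finitely many points of codimension two. An $i$-family $\cF$ over $W^\circ$ extends to an $i$-family over $W$ if its classifying map $W^\circ\to M$ extends to $W$.
\end{lemma}

\begin{proof}
We use the notation of Theorem~\ref{t:simpson} and work near one of the missing points. The vector bundle $\pi_*\cF(n)$ extends over $W$, so we may assume that it is trivial. A trivialization gives a section of $Q\times_MW\to W$ over $W^\circ$. This morphism is affine and $W$ is normal, so the section extends.
\end{proof}

\begin{proposition}
\label{p:extend}
In Setting~\ref{set:surface}, let $V_i$ be a bundle of type $i$ on $X_\eta$, for $i=0,1,2$. Then the rational sections $\gamma_i\colon S\dashrightarrow M_i$ which they define in the corresponding moduli spaces are morphisms.
\end{proposition}

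\begin{proof}
The $M_i$ are projective over $S$, so the $\gamma_i$ are defined outside a finite set. After shrinking $S$, we may assume that they are defined outside one closed point $s$. Choose a non-trivial composition $g\colon W\to S$ of blow-ups of points over $s$ which resolves all three maps, and put $\Gamma=g^{-1}(s)$. By Theorem~\ref{t:langton}, the bundle $V_i$ extends to an $i$-family outside a finite subset of $W$. By Lemma~\ref{l:hartogs}, it extends to an $i$-family $\cF_i$ over $W$. Put $V_{i+3}=V_i(1)$ and $\cF_{i+3}=\cF_i(1)$.

Regard $\cF_i$ as a sheaf on $W\times X$. Its support is proper over both factors, so it defines a Fourier--Mukai functor $\Theta_i\colon\Db(W)\to\Db(X)$. If $L$ is a line bundle on $W$, then $\Theta_jL$ has generic fibre $V_j$. Lemma~\ref{l:balanced} therefore gives
\begin{equation}
\label{eq:theta}
\chi_X(\Theta_jL,G)=\langle P_{V_j},P_G\rangle
\end{equation}
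for every complex $G$ pushed forward from $\Db(X_s)$.

Fix $i\in\{0,1,2\}$ and $j\in\{i+1,i+2\}$. Using the projections from $W\times W\times X$, define a perfect complex on the smooth fourfold $W\times W$ by
\[
N=\Rd\,\mathrm{pr}_{12*}\,\Rd\sHom(\mathrm{pr}_{13}^*\cF_j,\mathrm{pr}_{23}^*\cF_i).
\]
Its derived fibre at a closed point $(w,w')$ is $\RHom_X(\cF_{j,w},\cF_{i,w'})$. For $A,B\in\Db(W)$, Grothendieck duality gives
\begin{equation}
\label{eq:kernel}
\RHom_X(\Theta_jA,\Theta_iB)\cong\Rd\Gamma\bigl(W\times W,\ N\otimes((A^\vee\otimes\omega_W[2])\boxtimes B)\bigr).
\end{equation}
We claim that $N=0$.

First we bound its support. The fibre at $(w,w')$ vanishes if $g(w)\ne g(w')$. Suppose that $w=w'\notin\Gamma$. Near $w$ we have $W=S$, so $\cF_{j,w}$ is perfect and balanced on its fibre. Lemma~\ref{l:vanishing}\ref{e:vanall} gives $\RHom_X(\cF_j,\cF_{i,w})=0$. The sheaf $\cF_{j,w}$ has a Koszul resolution by copies of $\cF_j$, so the fibre of $N$ vanishes again. Hence $N$ is supported on $\Gamma\times\Gamma$, which has codimension two.

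Next we bound its length. We have $\mu_j-1<\mu_i<\mu_j$. By this and Serre duality on $X$, both $\Hom_X(\cF_{j,w},\cF_{i,w'})$ and $\Ext^4_X(\cF_{j,w},\cF_{i,w'})$ vanish. So $N$ is locally a complex $N^1\to N^2\to N^3$ of free modules. The first map is injective, since its kernel is torsion. Its cokernel has projective dimension at most one, so it has no associated points of codimension two or more. Hence $N$ has cohomology only in degree three, and $\cH^3(N)$ has projective dimension at most two. Every component of its support therefore has codimension two. Its cycle has the form
\[
\sum m_{CC'}[C\times C'],
\]
where $C$ and $C'$ run over the components of $\Gamma$, and this cycle is non-zero unless $N=0$.

Let $D$ and $D'$ be components of $\Gamma$. The complex $\Theta_i\cO_{D'}$ is pushed forward from $X_s$, and $[\cO_D]=[\cO_W]-[\cO_W(-D)]$. By \eqref{eq:theta} and \eqref{eq:kernel}, we get
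\[
0=\chi_X(\Theta_j\cO_D,\Theta_i\cO_{D'})=\pm\sum m_{CC'}\,(C\cdot D)(C'\cdot D').
\]
The intersection matrix of $\Gamma$ is invertible, so all $m_{CC'}$ vanish. This proves the claim.

Now let $D\cong\PP^1$ be a component of $\Gamma$, and put $G=\Theta_i\cO_D$. By the claim, \eqref{eq:kernel} and \eqref{eq:theta}, we have $\langle p_{i+1},P_G\rangle=\langle p_{i+2},P_G\rangle=0$. So $P_G$ is a multiple of $P_{V_i}$ by \eqref{eq:line}. For large $n$, the Riemann--Roch theorem on $D$ gives
\[
P_G(n)=\deg\bigl(\pi_*\cF_i(n)|_D\bigr)+P_{V_i}(n).
\]
Hence the line bundle \eqref{eq:lambda} for $\cF_i$ has degree zero on $D$. So the classifying map $W\to M_i$ contracts $\Gamma$, and it factors through $S$.
\end{proof}

\begin{proposition}
\label{p:surface}
In Setting~\ref{set:surface}, all fibres of $\pi$ are good.
\end{proposition}

\begin{proof}
By Example~\ref{ex:smooth} and Proposition~\ref{p:dvr}, we need only consider the fibre $Y$ over a closed point $s$. Let $T=\Spec\cO_{S,s}$ and $T^\circ=T\setminus\{s\}$. By Proposition~\ref{p:extend} and Lemma~\ref{l:hartogs}, every $i$-family over $T^\circ$ whose generic fibre has type $i$ extends to an $i$-family over $T$. A $T$-flat coherent sheaf has depth two along $Y$, so it is the direct image of its restriction to $X_{T^\circ}$.

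Applying this to the structure sheaf, we see that $\cO_Y$ is semistable.

Fix $i\in\{0,1,2\}$. The family over $T^\circ$ is as in Setting~\ref{set:good}, by Lemma~\ref{l:field}. So for each $m\geq0$, Proposition~\ref{p:universal} gives a universal pair over $T^\circ$, which extends to a pair $(\cU,\sigma)$ over $T$. The sheaf $\cU|_Y$ is non-zero, perfect and balanced, so $\cC_i(Y)$ has finitely many simple objects. We may therefore choose $m$ such that $\HH^1(X_T,\cG(m))=0$ for all $i$-families $\cG$ over $T$. The map \eqref{eq:universal} is bijective over $T$, because both sides can be computed over $T^\circ$. By Lemma~\ref{l:rigid}, the sheaves $\cU|_Y$ for $i=0,1,2$ form a frame.
\end{proof}

\subsection{Integral fibres}

\begin{proposition}
\label{p:integral}
Let $\pi\colon X\to S$ be a del Pezzo fibration over a smooth variety over an algebraically closed field of characteristic zero. If all geometric fibres are integral, then they are good.
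\end{proposition}

\begin{proof}
After extending the ground field, it suffices to treat the fibre $Y$ over a closed point $s$. By Propositions~\ref{p:dvr} and~\ref{p:surface}, we may assume that $\dim S>2$.

Relative Kodaira vanishing shows that $\cO_Y(t)$ has no higher cohomology for $t\ge0$. By duality, $\HH^1(\cO_Y(t))=0$ for all $t$. An integral Gorenstein surface with this property and with ample anticanonical bundle of degree at least three is anticanonically embedded \cite[Sections~3 and~6]{Fuj}. So $Y$ is a non-degenerate surface of degree $\delta$ in $\PP^\delta$.

Let $x\in Y$ be a closed point of multiplicity $\nu$ and embedding dimension $2+c$. Since $Y$ is a local complete intersection, we have $\nu\ge2^c$. If $Y$ were a cone with vertex $x$, we would have $\nu=\delta$ and $c=\delta-2$, which is impossible for $\delta\ge5$. So projection from $x$ maps $Y$ onto a non-degenerate surface in $\PP^{\delta-1}$. Such a surface has degree at least $\delta-2$. Hence $\delta-\nu\ge\delta-2$, and $c\le1$.

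Thus the image of $d\pi_x$ is a hyperplane in $T_sS$ at each singular point $x$ of $Y$. These hyperplanes form a family of dimension at most one, so a general two-dimensional subspace of $T_sS$ lies in none of them. Choose a smooth locally closed surface $S'\subset S$ through $s$ which is tangent to such a subspace and meets the locus over which $\pi$ is smooth. Then $X_{S'}$ is smooth along $Y$. After shrinking $S'$, it is a del Pezzo fibration with irreducible fibres, and Proposition~\ref{p:surface} applies.
\end{proof}

\subsection{The orders}

\begin{theorem}
\label{t:main}
Let $\pi\colon X\to S$ be a del Pezzo fibration satisfying one of the conditions of Theorem~\ref{t:B}. Then all geometric fibres are good, so Theorem~\ref{t:family} applies. The algebras $\cA_1$ and $\cA_2$ are maximal orders in separable algebras over the function field of $S$. Their stalks at $s\in S$ have global dimension $\dim\cO_{S,s}$.
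\end{theorem}

\begin{proof}
The first statement follows from Propositions~\ref{p:dvr}, \ref{p:surface} and~\ref{p:integral}, together with Lemma~\ref{l:field}. The generic fibre of $\cA_i$ is separable by Example~\ref{ex:smooth}.

Let $A$ be the stalk of $\cA_i$ at $s$, and put $R=\cO_{S,s}$. Let $N$ be a finite $A$-module which is free over $R$. The complex $\Phi_iN$ is perfect, since $X$ is regular. Its derived restriction to the geometric fibre at $s$ is the object of $\cC_i$ corresponding to the fibre of $N$. By Proposition~\ref{p:block}\ref{e:perfect}, this fibre of $N$ is projective, and hence so is $N$. So every $(\dim R)$-th syzygy over $A$ is projective. Since $A$ is free over $R$, its global dimension is exactly $\dim R$.

A locally free order is maximal if it is so at all points of codimension one \cite[Theorem~11.4]{Rei}. Let $s$ be such a point, so that $A$ is hereditary. Let $N$ be a simple $A$-module and put $G=\Phi_iN$. The sheaf $G$ has zero generic fibre, and $\pi$ is numerically irreducible in all three cases. So Lemma~\ref{l:balanced} shows that the alternating sum of the lengths of the groups $\Ext^n(G,G)=\Ext^n_A(N,N)$ is zero. Hence $\Ext^1_A(N,N)\neq0$. By the structure theorem for hereditary orders \cite[Sections~39 and~40]{Rei}, a non-maximal one has a simple module without self-extensions. So $A$ is maximal.
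\end{proof}

\section{Applications}
\label{sec:applications}

In the situation of Theorem~\ref{t:main}, let $Z_i$ be the relative spectrum of the centre of $\cA_i$. It is normal and finite over $S$. By the table in Section~\ref{sec:blocks}, the degrees of $(Z_1,Z_2)$ over $S$ are $(1,1)$, $(2,1)$, $(3,2)$ and $(1,5)$ for $\delta=9$, $8$, $6$ and $5$.

A smooth projective variety of dimension $n$ is \emph{categorically representable in codimension two} if its derived category has a semi-orthogonal decomposition whose components are admissible in derived categories of smooth projective varieties of dimension at most $n-2$ \cite{BB}.

\subsection{Threefolds}

\begin{corollary}
\label{c:threefold}
Let $X$ be a smooth projective threefold over an algebraically closed field of any characteristic. Let $\pi\colon X\to S$ be a Mori fibration over a curve whose generic fibre is smooth of degree at least five. Then $Z_1$ and $Z_2$ are smooth projective curves, and
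\[
\Db(X)=\langle\Db(S),\ \Db(Z_1),\ \Db(Z_2)\rangle .
\]
In particular, $X$ is categorically representable in codimension two.
\end{corollary}

\begin{proof}
The relative Picard rank is one. So the generic fibre is minimal and the closed fibres are irreducible, and Theorem~\ref{t:main} applies. By Tsen's theorem, $\cA_i$ is a maximal order in a matrix algebra over the function field of $Z_i$. It is therefore the endomorphism algebra of a vector bundle on $Z_i$.
\end{proof}

\subsection{Brauer--Severi surface bundles}
A morphism $\pi\colon X\to S$ of smooth projective complex varieties is a \emph{standard Brauer--Severi surface bundle} \cite[Definition~1.1]{KT} if its generic fibre is a non-trivial form of $\PP^2$, and there is a simple normal crossings divisor $\Delta\subset S$ with smooth singular locus such that the following holds. The morphism is smooth outside $\Delta$. Over smooth points of $\Delta$, the geometric fibres are transversal unions of three Hirzebruch surfaces $\mathbb F_1$, any two of which meet in a ruling of one and the negative section of the other. Over the generic points of $\Delta$, the fibres are irreducible. Over singular points of $\Delta$, the geometric fibres are irreducible, and their reductions are cones over twisted cubics. Such a morphism is flat.

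Every fibration over a complex projective variety whose generic fibre is a non-trivial form of $\PP^2$ has a standard model after a birational modification of the base. This is due to Artin and Maeda \cite{Art,Mae}; see \cite[Theorem~1.2]{KT}.

\begin{corollary}
\label{c:standard}
Let $X\to S$ be a standard Brauer--Severi surface bundle over a complex surface. Then
\[
\Db(X)=\langle\Db(S),\ \Db(S,\cA_1),\ \Db(S,\cA_2)\rangle,
\]
where $\cA_1$ and $\cA_2$ are maximal orders of global dimension two and of ranks $9$ and $36$. Their Brauer classes are the two non-zero multiples of the class of the generic fibre.
\end{corollary}

\begin{proof}
Prime divisors have irreducible preimages, and the generic fibre has Picard rank one. So $\Pic(X)/\Pic(S)$ has rank one, and $\omega_{X/S}^{-1}$ is relatively ample. Over the smooth locus of $\Delta$, the components of the geometric fibres are parametrized by an \'etale triple cover. This cover is connected over each component of $\Delta$, so the three components of a closed fibre are algebraically equivalent. All other fibres are irreducible. Thus $\pi$ is numerically irreducible, and Theorem~\ref{t:main} applies. On the geometric generic fibre we have $\cE_1=\cO(h)^{\oplus3}$ and $\cE_2=\cO(2h)^{\oplus6}$, which gives the ranks and the Brauer classes.
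\end{proof}

Goodness is a property of the geometric fibres alone. So Theorem~\ref{t:family} also applies to any flat, proper family, over a base of any dimension, whose geometric fibres occur in such a bundle.

\subsection{Fourfolds with a rational section}

\begin{corollary}
\label{c:fourfold}
Let $X\to S$ be a numerically irreducible del Pezzo fibration over a complex projective surface. If the generic fibre has a rational point, then $X$ is categorically representable in codimension two.
\end{corollary}

\begin{proof}
The algebra $\cA_{i,\eta}$ acts on the fibre of $\cE_i$ at the rational point and on $\HH^0(\cE_{i,\eta})$. So the index of each simple factor divides both the rank and the Euler characteristic of a summand of $B_i$. These numbers are coprime, so $\cA_{i,\eta}$ is split over its centre. Since $\cA_i$ is maximal, it has the form $\sEnd(\mathcal M)$ for a reflexive sheaf $\mathcal M$ on $Z_i$ \cite{AG}.

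Pass to the completion at a closed point of $Z_i$. For a reflexive module $N$, the module $\Hom(\mathcal M,N)$ has depth two, so it is free over the completed local ring of~$S$. The algebra $\cA_i$ has finite global dimension and self-injective fibres, so this module is projective. Hence $N$ is a summand of a power of $\mathcal M$. Thus there are only finitely many indecomposable reflexive modules, and $Z_i$ has quotient singularities \cite{Aus,Esn}.

Let $\mathcal Z_i$ be the canonical stack of $Z_i$. The sheaf $\mathcal M$ corresponds to a vector bundle on $\mathcal Z_i$, and we have just seen that this bundle contains every irreducible representation of every stabilizer. So $\Db(S,\cA_i)\simeq\Db(\mathcal Z_i)$. By a theorem of Ishii and Ueda~\cite{IU}, the derived category of the canonical stack of a surface with quotient singularities decomposes into exceptional objects and the derived category of the minimal resolution.
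\end{proof}

\subsection{Good reduction}

\begin{corollary}
\label{c:reduction}
Let $X$ be a del Pezzo fibration over a discrete valuation ring $R$, with irreducible special fibre. Then $X$ is smooth over $R$ if and only if the algebras $\cA_{1,\eta}$ and $\cA_{2,\eta}$ are unramified, that is, contain orders which are separable over $R$.
\end{corollary}

\begin{proof}
The geometric special fibre is regular if and only if all coherent sheaves on it are perfect. By Propositions~\ref{p:full} and~\ref{p:block}\ref{e:perfect}, this holds if and only if the geometric special fibres of $\cA_1$ and $\cA_2$ are semisimple, which means that these orders are separable over $R$. They are maximal by Theorem~\ref{t:main}. Separable orders are maximal, and any two maximal $R$-orders in the same separable algebra are conjugate \cite[Section~18]{Rei}. The statement follows.
\end{proof}

\end{document}
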